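\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\LV}{LinkVol}
\DeclareMathOperator{\KV}{KnotVol}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Jac}{Jac}
\newcommand{\wt}{\widetilde}
\newcommand{\KK}{\mathbb K}
\newcommand{\HH}{\mathbb H}

\title{Lower Bounds on the Link Volume of Dehn Fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Rieck and Yamashita used $3$-fold covers to bound the link volume of a Dehn filling $X(\alpha)$ from above, linearly in the continued fraction length $D$ of $\alpha$. We prove lower bounds. Suppose that every torus of $\partial X$ carries a rationally null-homologous slope, as is the case when $\partial X$ is connected. Then every $p$-fold cover $X(\alpha)\to S^3$ branched along a hyperbolic link has complexity at least of order $D/\log 2p$. So among covers of bounded degree the upper bound has the right order for every $\alpha$. The link volume is always at least of order $D/\log D$, and it is of order $D$ for slopes with large partial quotients.

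For every other $X$, the link volume stays bounded along a sequence of fillings with $D\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}

It goes back to Alexander~\cite{alex} that every closed orientable 3-manifold is a branched cover of $S^3$, and the branch set may be taken to be a hyperbolic link. Rieck and Yamashita~\cite{RY1} asked how cheaply this can be done. To a $p$-fold cover $M\stackrel{p}{\to}(S^3,L)$ branched along a hyperbolic link $L$ they assign the \emph{complexity} $p\Vol(S^3\setminus L)$. The least complexity is the \emph{link volume} $\LV(M)$. Admitting only simple covers of degree at most $3$ branched along knots gives a larger invariant, $\KV_{s,3}(M)$. We do not require a cover to be ramified over every component of $L$.

Let $X$ be a compact connected orientable 3-manifold whose boundary consists of tori $T_1,\dots,T_n$, with $n\ge1$. Fix a basis for each $H_1(T_i)$, so that slopes become elements of $\mathbb Q\cup\{1/0\}$. The \emph{depth} of a multislope $\alpha=(\alpha_1,\dots,\alpha_n)$ is the total length of the shortest continued fraction expansions of the $\alpha_i$. The main estimate of~\cite{RY1} is
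\begin{equation}\label{eq:upper}
\LV(X(\alpha))\le \KV_{s,3}(X(\alpha))\le A+B\depth(\alpha),
\end{equation}
where $B$ is universal and $A$ depends on $X$ and the bases.

In a sequel~\cite{RY2} they proved that, for $X$ hyperbolic with one cusp, the link volume is unbounded on any set of fillings of unbounded depth. That theorem gives no rate of growth, and they asked whether the link volume bound in~\eqref{eq:upper} can be reversed for every $X$. To our knowledge no rate has been obtained since, even for lens spaces. Lackenby and Purcell~\cite{LP} bounded the triangulation complexity of lens spaces below in terms of continued fractions, but bounded link volume places no bound on triangulation complexity.

The answer turns on the following condition:
\begin{equation}\tag{H}
\text{each $T_i$ carries a slope that is trivial in $H_1(X;\mathbb Q)$.}
\end{equation}
It holds whenever $n=1$, and for the exterior of any link in $S^3$ whose linking numbers vanish. To state our main result we need:

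\begin{dfn}
For $k\ge1$, let $d_k$ be the distance in the graph whose vertices are the slopes of a torus, two slopes being adjacent if they intersect at most $k$ times. Thus $d=d_1$ is the Farey distance.
\end{dfn}

\begin{thm}\label{thm:main}
Suppose that $X$ satisfies {\rm(H)}. There are a constant $A$, depending on $X$ and the bases, and a constant $B$, depending only on $b_1(X)$, so that for every $\alpha$ and every cover $X(\alpha)\stackrel{p}{\to}(S^3,L)$ with $L$ hyperbolic,
$$\sum_{i=1}^n d_{2p^2}(1/0,\alpha_i)\le A+B\,p\Vol(S^3\setminus L).$$
\end{thm}

\begin{cor}\label{cor:main}
Suppose that $X$ satisfies {\rm(H)}, and write $D=\depth(\alpha)$. For constants $A,B$ with the same dependence, the following hold for every $\alpha$.
\begin{enumerate}
\item Every cover $X(\alpha)\stackrel{p}{\to}(S^3,L)$ has complexity at least $D/(B\log 2p)-A$. In particular,
$$D/B-A\le \KV_{s,3}(X(\alpha))\le A+BD.$$
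\item $\LV(X(\alpha))\ge D/(B\log(D+2))-A$.
\item If $\alpha_1=[a_0;a_1,\dots,a_m]$ with $a_1,\dots,a_m\ge m^3$, then $\LV(X(\alpha))\ge m/B-A$.
\end{enumerate}
\end{cor}

So the bound on $\KV_{s,3}$ in~\eqref{eq:upper} is sharp up to constants for every filling, and the largest link volume of a filling of depth at most $D$ grows linearly in $D$. Taking $X$ to be a solid torus gives these statements for lens spaces, with universal constants. Our second result shows that (H) is exactly the right hypothesis.

\begin{thm}\label{thm:converse}
If $X$ does not satisfy {\rm(H)}, then there are multislopes $\alpha$ of arbitrarily large depth for which $\LV(X(\alpha))$ is uniformly bounded.
\end{thm}

Thus the question of~\cite{RY2} has a negative answer when (H) fails. When (H) holds, the answer is positive for covers of bounded degree. For the link volume itself we fall short by the logarithm in Corollary~\ref{cor:main}(2), and we do not know whether it can be removed. It arises from comparing Farey distances on two different covers of one torus.

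As in~\cite{RY2}, the proof fills cusps in stages and decomposes the result along spheres and tori. The new point is that filling a short slope disturbs the remaining slopes by an amount controlled by the \emph{volume lost}, so that the errors telescope. We prove this with the natural maps of Besson, Courtois and Gallot~\cite{BCG} (compare~\cite{FK} for cusped manifolds), followed by a determinant estimate. Bounding the thin part of a hyperbolic manifold by determinants is an idea of White~\cite{white}; see also~\cite{AL}.

\bigskip
\noindent{\bf Organization.} Section~\ref{sec:background} collects background. Sections~\ref{sec:volume} and~\ref{sec:markings} study a single short filling, and Section~\ref{sec:models} iterates it. Theorem~\ref{thm:main} and its corollary are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:converse} in Section~\ref{sec:converse}.

\section{Background}\label{sec:background}

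All 3-manifolds are orientable, and hyperbolic ones have finite volume. We do not distinguish a hyperbolic manifold from its compact core. We use geometrization, the prime and JSJ decompositions, and Mostow rigidity freely. The twisted $I$-bundle over the Klein bottle is denoted $\KK$. The letter $C$ denotes a universal constant that may change from line to line, and ``bounded'' means bounded by such a constant.

\subsection{Slopes}\label{subsec:slopes}
We write $\Delta(a,b)$ for the intersection number of two slopes. Euclid's algorithm gives $d(a,b)\le1+\log_2\Delta(a,b)$ for $a\ne b$. Hence
\begin{equation}\label{eq:dk}
d\le(1+\log_2k)\,d_k .
\end{equation}
The depth of a slope $a$ agrees with $d(1/0,a)$ up to a factor of $2$ and an additive constant.

A covering of tori of degree at most $p$ induces a bijection of slopes, which changes intersection numbers by a factor of at most $p$. A shortest slope on a flat torus of area $S$ has length at most $(2S/\sqrt3)^{1/2}$. It follows that if two tori cover one flat torus with degrees at most $p$, then their shortest slopes, compared on either cover, intersect at most $2p$ times.

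\subsection{Cusps}
Put $\mu=e^{-5}$. A cusp of a hyperbolic 3-manifold or 2-orbifold is \emph{standard} if the shortest closed geodesic of its Euclidean boundary has length $\mu$. By Shimizu's lemma, the horoballs covering the standard cusps are at distance at least $10$ from each other. In particular, the number $c(Z)$ of cusps of a hyperbolic 3-manifold $Z$ is at most $C\Vol(Z)$.

For each cusp of $Z$ we choose a shortest slope and call it the \emph{marking}. A slope is \emph{short} if it has length at most $7$ on the boundary of the standard cusp. A short slope is at bounded Farey distance from the marking.

\subsection{Filling and drilling}
We use two known results. The first is \cite[Theorem~1.1]{FKP}.

\begin{thm}\label{thm:2pi}
If some cusps of a hyperbolic manifold $Z$ are filled along slopes that are not short, then the result is hyperbolic and has volume at least $\Vol(Z)/C$.
\end{thm}

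\begin{thm}\label{thm:drill}
For every $\eta>0$ there is $\epsilon>0$ with the following property. If a shortest closed geodesic $\gamma$ of a hyperbolic manifold $Z$ has length $\ell<\epsilon$, then $Z\setminus\gamma$ is hyperbolic, and:
\begin{enumerate}
\item $\Vol(Z\setminus\gamma)\le\Vol(Z)+\eta/2$.
\item The markings of the cusps of $Z$ move a bounded Farey distance, and the systole of $Z\setminus\gamma$ is at least $\ell/2$.
\item The meridian of $\gamma$ is within Farey distance $C\log(1/\ell)$ of the marking of the new cusp.
\end{enumerate}
\end{thm}

For closed $Z$, (1) is due to Hodgson and Kerckhoff~\cite{HK}; see also~\cite{viaggi}. The cusped case follows by passing to long fillings. Part (2) follows from the drilling theorem of Brock and Bromberg~\cite{BB}, by which the two metrics are $J$-bilipschitz outside the Margulis tube of $\gamma$, with $J\to1$ as $\ell\to0$. Part (3) holds because the meridian has normalized length less than $(2\pi/\ell+29)^{1/2}$, by~\cite{FPS}.

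\section{Short fillings and volume}\label{sec:volume}

In this section and the next, $Z$ is hyperbolic, $s$ is a short slope on one of its cusps, and $N=Z(s)$. Let $\rho$ be the surjection from $\Gamma=\pi_1Z$ to $G=\pi_1N$. Cut $N$ along spheres and cap off to get irreducible \emph{summands}. Cut these along their JSJ tori to get \emph{pieces}. Let $Z_1,Z_2,\dots$ be the hyperbolic pieces, and put
$$\nu=\Vol(Z)-\textstyle\sum_i\Vol(Z_i).$$
A torus of $\partial N$ is \emph{kept} if it lies in a hyperbolic piece, and \emph{lost} otherwise.

Let $\mathcal T$ be the tree dual to the lifts of the spheres and tori in the universal cover $\wt N$, with a \emph{leaf} added for each component of $\partial\wt N$. A vertex $v$ is \emph{geometric} if its piece is hyperbolic or fibers over a hyperbolic 2-orbifold. Its stabilizer then acts on $H_v=\HH^3$ or $\HH^2$. Each edge at $v$ that comes from a torus determines a parabolic point of $\partial H_v$. To each edge at $v$ that comes from a sphere we assign, equivariantly, a loxodromic fixed point in this section, and a point of $H_v$ in the next.

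A \emph{location} is an end of $\mathcal T$, a vertex that is not geometric, or a point of some $\overline{H_v}$. The \emph{projection} $\pi_v$ fixes $\overline{H_v}$, and sends any other location to the point assigned to the first edge leading from $v$ towards it. Three locations can have three distinct projections only at one vertex, their \emph{median}.

\begin{prop}\label{prop:natural}
There are universal constants $r,\Lambda>0$ and a smooth $\rho$-equivariant map $F$, from an open subset of $\wt Z=\HH^3$ to the disjoint union of the $H_v$ with $v$ hyperbolic, with the following properties. Call $x$ \emph{regular} if $F$ is defined on the ball $B(x,r)$ and $\|dF^{\pm1}\|\le\Lambda$ there.
\begin{enumerate}
\item The $r$-neighborhood of the set of irregular points has volume at most $C\nu$ in $Z$.
\item For measurable $A\subset\bigsqcup Z_i$, the set $F^{-1}(A)$ has volume at most $\Vol(A)+2\nu$ in $Z$.
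\item If every point of $B(x,\Lambda^2R)$ is regular, then $F$ is injective on $B(x,R)$.
\item $\nu\ge1/C$, and at most $C\nu$ tori are lost.
\end{enumerate}
\end{prop}

\begin{proof}
{\bf Construction.} Let $\Omega$ be the set of parabolic points of $\Gamma$. For $q\in\Omega$, let $b_q$ be the Busemann function that is negative exactly on the standard horoball at $q$. Fix $h>2$ with $J=(h/2)^3\le1.05$. The Eisenstein series $\sum_q e^{-hb_q(x)}$ converges. Divide its terms by their sum to get weights $w_q(x)$. As $x$ goes out the cusp at $q$, $w_q(x)\to1$.

Give each $q$ a location, equivariantly. For an unfilled cusp use its leaf. For the filled cusp, the stabilizer of $q$ has cyclic image in $G$, so it fixes a location. If this location belongs to a hyperbolic vertex, we take it to be a parabolic or loxodromic fixed point.

For $v$ hyperbolic, let $B_q$ be a Busemann function at $\pi_v(q)$, and consider the equation
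\begin{equation}\label{eq:bary}
\textstyle\sum_q w_q(x)\,dB_q(y)=0,\qquad y\in H_v .
\end{equation}
The set of points $\pi_v(q)$ is invariant under the stabilizer of $v$, so it is infinite. Hence, by strict convexity, there is at most one solution. If there is one, no point of $\partial H_v$ carries weight $1/2$ or more. Given two vertices, one of them sees at least half of the weight through the edge leading to the other. So at most one pair $(v,y)$ solves~\eqref{eq:bary}, and when it exists we set $F(x)=y$.

\smallskip\noindent{\bf The Jacobian.} Let $H=\sum w_q\,dB_q\otimes dB_q$. It has eigenvalues $a\ge b\ge c>0$ with sum $1$. By the implicit function theorem $F$ is smooth on an open set, and
$$(I-H)\,dF=h\textstyle\sum w_q\,dB_q\otimes db_q.$$
As in~\cite{BCG}, the Cauchy--Schwarz inequality gives
$$|\Jac F|\le\frac{h^3}{3^{3/2}}\cdot\frac{\sqrt{abc}}{(a+b)(b+c)(c+a)} .$$
The last denominator is at least $\frac89(ab+bc+ca)\ge\frac89\sqrt{3abc}$. It is also at least $2a\sqrt{bc}$. Therefore $|\Jac F|\le J$ and $|\Jac F|\le0.77J/\sqrt a$.

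If $|\Jac F(x)|\ge0.9$, it follows that $a\le0.81$, so $(I-H)^{-1}$ is bounded. The derivatives of Busemann functions are bounded as well. The implicit function theorem then defines $F$, with bounded first and second derivatives, on a ball of universal radius about $x$. So there are universal $r\le1$ and $\Lambda$ for which every point of $B(x,r)$ is regular.

\smallskip\noindent{\bf Almost every $y\in H_v$ is a value of $F$.} Use the Klein model centered at $y$. Then~\eqref{eq:bary} says that the center of mass $\sum w_q(x)\pi_v(q)$ is the origin. View the interior of $N$ as $Z$ together with the core of the filling. The weights extend continuously to $\wt N$, as probability measures $w(x)$ on $\Omega/\ker\rho$. They are point masses on $\partial\wt N$ and on the lifts of the core.

Triangulate $N$ finely. Locate each interior vertex of $\wt N$ where it lies, and each boundary vertex at its leaf. Let $w'(x)$ be the measure on the vertices given by barycentric coordinates. Let $f_t(x)$ be the center of mass of the projection of $(1-t)w(x)+tw'(x)$ to $\overline{H_v}$. No $f_t$ vanishes on $\partial\wt N$. The map $f_1$ is the straightening of the degree one map that collapses $N$ onto the piece of $v$. So for almost every $y$ its zeros, counted with sign, add up to $\pm1$. It remains to show that the zeros of the homotopy $f_t$ form a compact set for almost every $y$, for then $f_0$ has a zero.

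Our measures live on a countable $G$-set $Q$. For $q,q'\in Q$, consider the segments $[\pi_v(gq),\pi_v(gq')]$ with $g\in G$. The path from $q$ to $q'$ in $\mathcal T$ is finite or eventually periodic. So these segments project to finitely many geodesics in the piece of $v$, each of which stops, goes out a cusp, or spirals to a closed geodesic at either end. Their closure has measure zero. We choose $y$ outside the preimages of these countably many null sets.

Suppose that $f_{t_j}(g_jx_j)=0$, where the $g_j\in G$ are distinct and $(x_j,t_j)$ converges. Pass to a subsequence so that $\pi_v(g_jq)$ converges to a point $z(q)$ for every $q\in Q$. By discreteness $z(q)\in\partial H_v$. Suppose that $z$ takes distinct values at $q_1,q_2,q_3$. Then $g_j^{-1}v$ is eventually their median, and infinitely many translates of one triangle have their centers in a compact set. This contradicts discreteness. So $z$ takes at most two values. A convex combination of them is the origin, so they are antipodal. This contradicts the choice of $y$.

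\smallskip\noindent{\bf Conclusion.} Put $\nu_h=J\Vol(Z)-\sum\Vol(Z_i)$. Since $F$ is almost onto and $|\Jac F|\le J$, we get $\Vol(F^{-1}A)\le\Vol(A)+\nu_h$. Likewise the set where $F$ is undefined or $|\Jac F|<0.9$ has volume at most $10\nu_h$. This set contains the $r$-ball about every irregular point.

For (3), lift radial geodesics to get a section of $F$ over $B(F(x),\Lambda R)$. It is inverse to $F$ on $B(x,R)$.

Let $x$ lie on a standard horosphere of the filled cusp. The slope $s$ moves $x$ by at most $7$ and lies in $\ker\rho$. By (3) there is an irregular point within $8\Lambda^2$ of $x$. Its $r$-ball has volume at least $1/C$ in $Z$, so $\nu_h\ge1/C$. Letting $h\to2$ gives $\nu\ge1/C$. We now fix $h$ with $\nu_h\le2\nu$, and obtain (1) and (2).

Finally, suppose that a standard horosphere of an unfilled cusp consists of regular points. Then $F$ maps it into one $H_v$, so the cusp group fixes the path from its leaf to $v$. This group has infinite image in $G$, so the path crosses no sphere. The torus therefore lies in the summand of $v$ and is incompressible. Its group is conjugate into the piece of $v$, so it is kept. Thus each lost torus has an irregular point on its standard horotorus, and (4) follows from (1).
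\end{proof}

Let $c'$ be the number of cusps of the $Z_i$ that come from JSJ tori. For a hyperbolic manifold put
$$\Phi(Z)=\Vol(Z)-\eta\,c(Z).$$
By Proposition~\ref{prop:natural}(4), we can fix a universal $\eta>0$ so small that $\Phi\ge\Vol/2$ always, and
\begin{equation}\label{eq:drop}
\Phi(Z)-\textstyle\sum_i\Phi(Z_i)\ge\nu/2+\eta c'\ge1/C .
\end{equation}
We then fix $\epsilon$ as in Theorem~\ref{thm:drill}. Drilling a shortest geodesic of length less than $\epsilon$ lowers $\Phi$ by at least $\eta/2$.

\section{Short fillings and markings}\label{sec:markings}

We now assume that the systole of $Z$ is at least $\epsilon$. We ignore closed summands of $N$ that are covered by torus bundles. Spherical summands other than lens spaces are fibered over $S^2$, and $\KK$ is fibered over the disk.

Apart from the boundary of a solid torus summand, each JSJ or boundary torus of $N$ has a marking on either side. In a hyperbolic piece it is the marking of the cusp. In a Seifert piece it is the fiber. Outside a boundary torus it is the marking from $Z$. A summand $T^2\times I$ counts as a single torus carrying its two outer markings. The \emph{jump} of a torus is the Farey distance between its two markings.

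\begin{prop}\label{prop:jump}
\begin{enumerate}
\item Let $\mathcal S$ consist of the JSJ tori, the lost tori that do not bound solid torus summands, and any $j$ kept tori. The sum of the jumps of the tori of $\mathcal S$ is at most $C(\nu+c'+j)$.
\item Each of the following is at most $e^{C\Vol(Z)}$: the reciprocal of the systole of a $Z_i$; the order of a lens space summand; the intersection number of the meridian of a solid torus summand with its outer marking; and the order of an exceptional fiber of any other Seifert piece.
\end{enumerate}
\end{prop}

\subsection{Three lemmas}

\begin{lem}\label{lem:cramer}
Let $M$ be an integer matrix whose entries have absolute values summing to at most $m$, and let $\|\cdot\|$ be the sup norm.
\begin{enumerate}
\item The kernel of $M$ is spanned by integer vectors of norm at most $2^m$. The torsion of its cokernel has order at most $2^m$.
\item If $Mx=b$ has a real solution, it has one with $\|x\|\le4^m\|b\|$.
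\item If $b$ is integral and $Mx=b$ has no real solution, then $\|Mx-b\|\ge4^{-m}$ for all $x$.
\end{enumerate}
\end{lem}

\begin{proof}
The rank is at most $m$ and every minor is at most $2^m$ in absolute value, so (1) and (2) follow from Cramer's rule. For (3), there is an integer row vector $y$ with $yM=0$ and $yb\neq0$, having at most $m+1$ nonzero entries, each of size at most $2^m$.
\end{proof}

\begin{lem}\label{lem:triangle}
Consider closed convex sets in $\HH^2$ or $\HH^3$ at distance at least $10$ from each other, and a geodesic triangle with distinct, possibly ideal, vertices. For each set $B$ that meets a side, let $D_B$ be the largest distance from $B$ to a side. Then $\sum_Be^{-D_B}\le C$.
\end{lem}

\begin{proof}
Let $o$ be a point within $1$ of all three sides. Triangles are thin, so a convex set meeting all three sides comes within a bounded distance of $o$. Applying this to the $D_B$-neighborhood of $B$ gives $D_B\ge\dist(o,B)-C$.

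Suppose that $B$ meets a given side, and let $o'$ be the point of that side nearest $o$. A geodesic from $o'$ to $B$ passes within $1$ of the point of $B$ nearest $o'$. So the side contains a point within $1$ of $B$ and within $\dist(o,B)+2$ of $o'$. For distinct $B$ these points are at least $8$ apart. Hence at most $C(D+1)$ of the sets have $\dist(o,B)\le D$, and the sum is bounded.
\end{proof}

Fix a universal constant $\kappa\ge2$, large enough for the estimates below. Let $\xi$ be a real 1-cochain on a locally finite simplicial complex, with $|\xi|\le\kappa$ outside a finite set of edges. The \emph{weight} of a triangle is $0$ if $|\xi|\le\kappa$ on all its sides. Otherwise it is the smaller of $1$ and the least value of $|\xi|$ on a side. Let $w$ be the total weight. Triangles of weight $1$ are \emph{fat}, and there are at most $w$ of them.

\begin{lem}\label{lem:round}
There is an odd function $g:\mathbb R\to\mathbb R$, zero on $[-\kappa,\kappa]$ and with $|g(t)-t|\le\kappa+w+1$, having the following property. For every odd function $y$, the cochain $u(y)=y\circ g\circ\xi$ is finitely supported, and $\delta u(y)=0$ on every triangle that is not fat and on which $\delta\xi=0$. We may require $g$ to be constant on a given interval of length $1$.
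\end{lem}

\begin{proof}
Suppose such a triangle has a side with $|\xi|>\kappa$. The two larger values of $\xi$ around it have opposite signs, and their absolute values bound an interval whose length is the weight. Let $I$ be the union of these intervals, the given interval, their negatives, and $[-\kappa,\kappa]$. Let $g$ send each component of $I$ to its point nearest $0$ and fix all other points.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:jump}(1)}
Let $Z_0$ be $Z$ minus its standard cusps. It has bounded geometry. Since $s$ is short, $N$ is obtained from $Z_0$ by attaching a solid torus of bounded geometry whose meridian disks have bounded diameter. So $N$ has a triangulation whose simplices have bounded diameter, with boundedly many in each unit ball. It has at most $C\Vol(Z)$ simplices. After subdividing, $\partial N$ is a full subcomplex.

For each vertex of $\wt N$ choose, equivariantly, an \emph{anchor} at bounded distance in the preimage of $Z_0$. Anchors of adjacent vertices are joined in this preimage by paths of bounded length. Locate each boundary vertex at its leaf. Locate each interior vertex at the image under $F$ of its anchor. Where $F$ is undefined, use any equivariant choice other than a leaf or an end.

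\smallskip\noindent{\bf Good tetrahedra.} For each side of a torus of $\mathcal S$ that lies in a geometric piece, we choose horoballs at the corresponding parabolic points. In a Seifert piece they are standard. In a hyperbolic piece they are the smaller horoballs whose cusp torus has area $\mu^2/2$.

Let $R$ be a large universal constant. A tetrahedron is \emph{good} if all points within $R$ of its anchors are regular, and $F$ maps its anchors at least $R$ away from the chosen horoballs. A bounded neighborhood of the chosen cusps in $\bigsqcup Z_i$ has volume at most $C(c'+j)$. So by Proposition~\ref{prop:natural}(1) and (2), the number of \emph{bad} tetrahedra in $N$ is at most $Cm$, where $m=\nu+c'+j$.

The interior vertices of a good tetrahedron are located in a set of bounded diameter in a single $H_v$. Suppose it also has a boundary vertex. Let $\sigma\in\Gamma$ represent the marking of that boundary torus. Since $\sigma$ moves the anchors a bounded distance, $\rho(\sigma)$ moves their images a bounded distance in $H_v$. It is nontrivial by Proposition~\ref{prop:natural}(3), and it fixes the path from $v$ to the leaf. Peripheral subgroups of hyperbolic pieces are malnormal, and fibers do not match across JSJ tori. So either this path is one edge, or it is two edges meeting at a geometric Seifert vertex, and $\rho(\sigma)$ is a power of the fiber there. Call the tori on such paths \emph{easy}.

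An easy torus of $\mathcal S$ has bounded jump. For the edge at $v$, the parabolic $\rho(\sigma)$ has bounded displacement at a point outside the chosen horoball. So it has bounded length on a torus of area $\mu^2/2$, and meets the marking of that cusp boundedly often. Its slope is the marking on the other side. For a second edge the jump is $0$. Each easy torus is lost or adjacent to a hyperbolic piece, so the easy tori contribute at most $Cm$.

The edges of a good tetrahedron project in $H_v$ to segments of bounded length, or to rays that enter the standard horoball of $\rho(\sigma)$ after a bounded time. As $R$ is large, they miss the chosen horoballs of all tori that are not easy.

\smallskip\noindent{\bf Two cocycles.} Let $\tau\in\mathcal S$ not be easy. Choose an edge of $\mathcal T$ over $\tau$, with stabilizer $P\cong\mathbb Z^2$. It divides the vertices of $\wt N$, by their locations, into two sides. On each side we define a function $x$ with $x(\gamma a)=x(a)+\theta(\gamma)$ for $\gamma\in P$. Here $\theta$ is algebraic intersection with a slope, which in the first two cases is the marking on that side.
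\begin{enumerate}
\item[(a)] The side begins with a geometric vertex $v$. On the chosen horosphere $\partial B$, $\theta$ is a linear functional of bounded norm. Let $x(a)$ be its value at the vertical projection of $\pi_v(a)$ to $\partial B$.
\item[(b)] The side is a leaf. Define $x$ in the same way from flat coordinates on the standard horosphere of $Z$.
\item[(c)] The side begins with a vertex $u$ whose piece is $T^2\times I$ or $\KK$. There is one other torus edge at $u$, and its stabilizer is also $P$. Beyond that edge use (a) or (b). Extend $x$ equivariantly so that it is constant on each branch at $u$ that begins with a sphere edge.
\end{enumerate}
The coboundaries of these functions descend to cocycles $\xi_-,\xi_+$ on the full subcomplexes of $\wt N/P$ spanned by the two sides. Let $\sigma_\pm$ be the two slopes used.

In case (a), an edge whose projection misses $B$ and lies at distance $D$ from it has $|\xi|\le Ce^{-D}\le\kappa$. An edge of $N$ projects nontrivially to finitely many vertices of $\mathcal T$, and each projection meets finitely many horoballs. Hence in all cases $|\xi_\pm|\le\kappa$ outside finitely many edges, none of which lies in the boundary. Let $w_\pm$ be the total weights. Let $k$ be the number of tetrahedra of $\wt N/P$ that have two vertices on each side, with $\xi_-$ and $\xi_+$ both nonzero on the corresponding edges. We claim that
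\begin{equation}\label{eq:sum}
\textstyle\sum_\tau(w_-+w_++k)\le Cm .
\end{equation}

Good tetrahedra contribute nothing. They cross only easy tori, and their faces either project to at most two points or have sides missing the horoball.

A face of a bad tetrahedron has positive weight only if $x$ takes three values on it. In case (a) this forces $v$ to be its median, and Lemma~\ref{lem:triangle} bounds the sum of its weights over all horoballs at $v$. In case (b) the weight is $0$. In case (c) the only new possibilities are that its median is $u$, or that the second edge at $u$ leads from its median towards one of its vertices. This happens for boundedly many edges of $\mathcal T$.

Finally, the edges of $\mathcal T$ that separate two vertices of a tetrahedron from the other two form a segment. The tetrahedron contributes to $k$ only at one of the first two edges of that segment. This proves~\eqref{eq:sum}.

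\smallskip\noindent{\bf The pairing.} We now show that
\begin{equation}\label{eq:pair}
\Delta(\sigma_-,\sigma_+)\le k\,C^{\,w_-+w_++k}.
\end{equation}
Order the vertices of $\wt N/P$ with the $-$ side first, and let $\chi$ be the indicator function of the $+$ side. The cocycle $\delta\chi$ is finitely supported and vanishes on the boundary. It is Poincar\'e dual to the lift of $\tau$, since $\chi$ differs at only finitely many interior vertices from the indicator function of an actual side of that lift. For cochains $\zeta_\pm$ on the two sides put
$$\langle\zeta_-,\zeta_+\rangle=(\zeta_-\cup\delta\chi\cup\zeta_+)[\wt N/P]=\sum\pm\,\zeta_-(a_0a_1)\,\zeta_+(a_2a_3),$$
the sum being over tetrahedra with two vertices on each side.

The $\xi_\pm$ extend to cocycles on $\wt N/P$ representing $\theta_\pm$, so $\langle\xi_-,\xi_+\rangle=\pm\Delta(\sigma_-,\sigma_+)$. Let $u$ be a finitely supported cocycle on the $-$ side that vanishes on the boundary. Extended by zero, it satisfies $\delta u=u\cup\delta\chi$. So $\langle u,\xi_+\rangle=0$ by Stokes' theorem. The same holds with the sides exchanged.

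Apply Lemma~\ref{lem:round} on each side. Call an edge \emph{relevant} if it lies in a fat triangle, or is the edge $a_0a_1$ or $a_2a_3$ of one of the $k$ tetrahedra. Let $E_\pm$ be the set of nonzero values of $|g\circ\xi_\pm|$ on relevant edges. Regard $y\in\mathbb R^{E_\pm}$ as an odd function, zero at all other values. Then $u(y)$ vanishes wherever $|\xi_\pm|\le\kappa$. It is a cocycle exactly when $M_\pm y=0$, where $M_\pm$ has one row for each fat triangle. Also $\langle u(y_-),u(y_+)\rangle=y_+^{T}Qy_-$ for a matrix $Q$. The matrices $M_-,M_+,Q$ are integral, and the absolute values of their entries sum to at most $3w_-+3w_++k$.

Let $y^0$ be the identity function on $E_-$. Then $|\xi_--u(y^0)|\le\kappa+w_-+1$ on relevant edges. We look for $y_-=y^0-z$ such that $u(y_-)$ is a cocycle and
$$\langle\xi_--u(y_-),u(y_+)\rangle=0\quad\text{for all }y_+\in\ker M_+ .$$
Define $b$ by $y_+^Tb=\langle u(y^0)-\xi_-,u(y_+)\rangle$. Our conditions say that, for some vector $\lambda$,
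$$M_-z=M_-y^0,\qquad Qz-M_+^T\lambda=b.$$
This system is solvable, with $z=y^0$. Since $\delta\xi_-=0$, its right side has norm at most $(3+k)(\kappa+w_-+1)$. We may assume $k\ge1$, as otherwise $\langle\xi_-,\xi_+\rangle=0$. By Lemma~\ref{lem:cramer}(2) there is then a solution for which $\xi'_-=\xi_--u(y_-)$ is at most $C^{w_-+w_++k}$ on relevant edges.

The same argument without the second equation gives $y_+\in\ker M_+$ for which $\xi'_+=\xi_+-u(y_+)$ obeys the same bound. Now
$$\langle\xi_-,\xi_+\rangle=\langle\xi'_-,\xi_+\rangle=\langle\xi'_-,\xi'_+\rangle ,$$
and the last sum has at most $k$ nonzero terms. This proves~\eqref{eq:pair}.

Unless $\tau$ bounds $\KK$, the slopes $\sigma_\pm$ are the two markings, so the jump is at most $C(w_-+w_++k)$. If $\tau$ bounds $\KK$, use the basis of $P$ given by the two fibrations of $\KK$. The slopes $\sigma_\pm$ are the outer marking $(a,b)$ and its conjugate $(a,-b)$, which intersect $2|ab|$ times. The same bound follows if $ab\ne0$. If $ab=0$ the jump is at most $1$, and $\tau$ is lost or adjacent to a hyperbolic piece, so there are at most $Cm$ such tori. Summing and using~\eqref{eq:sum} completes the proof. \qed

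\subsection{Proof of Proposition~\ref{prop:jump}(2)}
By Lemma~\ref{lem:cramer}(1), the torsion in the first homology of $N$, or of a double cover of $N$, has order at most $e^{C\Vol(Z)}$. This handles lens spaces. It also handles summands fibering over $S^2(2,2,q)$, as these are double covered by lens spaces of order at least $q$. The remaining non-geometric pieces, solid tori aside, have exceptional fibers of order at most $5$.

By the same lemma, the 1-cocycles of $N$ are spanned by integral ones of norm at most $e^{C\Vol(Z)}$. On the boundary of a solid torus summand, one of these is a nonzero multiple of intersection with the meridian. Evaluating it on the marking gives the bound for solid tori.

Now let $\gamma$ be a shortest geodesic, of length $\ell$, in a hyperbolic piece, or an exceptional fiber, of order $q$, in a geometric Seifert piece. Then $P=\langle\gamma\rangle\cong\mathbb Z$ is the stabilizer of an axis or a point in some $H_v$. By the collar lemma~\cite{BM}, the $R$-neighborhood $B$ of this axis or point is at distance at least $10$ from its translates, where $R\ge\frac12\log(1/\ell)-C$ or $R\ge\log q-C$. We must show that $R\le C\Vol(Z)$, and we may assume $e^R>\kappa$.

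Locate the interior vertices of $\wt N$ where they lie, in general position, and the boundary vertices at their leaves. For an oriented edge of $\wt N/P$, let $\xi$ be $e^R$ times the angle in $[-\pi,\pi]$ through which its projection turns about the axis. If it meets the axis, choose either sign of $\pi$. An edge whose projection misses $B$ and lies at distance $D$ from it has $|\xi|\le Ce^{-D}\le\kappa$. By Lemma~\ref{lem:triangle} the total weight $w$ is at most $C\Vol(Z)$.

We have $\delta\xi=2\pi e^R\omega$, where $\omega$ counts intersections of projected triangles with the axis. This finitely supported integer cocycle is Poincar\'e dual to the lift of $\gamma$, which generates $H_1(\wt N/P)$. So $\omega$ is not the coboundary of a finitely supported cochain vanishing on the boundary.

Apply Lemma~\ref{lem:round} with $g$ constant on $[\pi e^R-1,\pi e^R]$. If a triangle is not fat and $\omega\neq0$ on it, then $|\xi|$ lies in this interval on two of its sides, with equal signs. So all such triangles impose the same condition on $y$. The system $\delta u(y)=\omega$ therefore consists of at most $w+1$ distinct equations, each with at most three terms, and it has no solution. But $y(t)=t/2\pi e^R$ solves it with error at most $3(\kappa+w+1)/2\pi e^R$. By Lemma~\ref{lem:cramer}(3), $R\le C(w+1)$. \qed

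\section{Models}\label{sec:models}

A \emph{model} is a closed 3-manifold, possibly disconnected, cut along disjoint tori into \emph{blocks}. Each block is a solid torus, a \emph{pants block} (a pair of pants times $S^1$), or a hyperbolic manifold. Each side of each torus has a marking: the meridian, the fiber, or the marking of the cusp, respectively. We simplify models by four moves.
\begin{enumerate}
\item If a hyperbolic block has systole less than $\epsilon$, split off a solid torus about a shortest geodesic.
\item Suppose a hyperbolic block $Z$ has systole at least $\epsilon$ and is adjacent to a solid torus whose meridian $s$ is short. Replace their union by the pieces of $Z(s)$. Discard closed summands covered by torus bundles, and remove each summand $T^2\times I$ by identifying its ends. Cut lens spaces along Heegaard tori. Cut the remaining Seifert pieces, other than solid tori, along vertical tori into pants blocks, neighborhoods of exceptional fibers, and copies of $\KK$. Finally, cut each $\KK$ into a pants block and two solid tori.
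\item If a pants block is adjacent to a solid torus whose meridian is the fiber, their union is a connected sum of two solid tori whose meridians are fibers. Replace it by these two solid tori.
\item If a pants block is adjacent to a solid torus whose meridian meets the fiber once, their union is $T^2\times I$. Remove it by identifying its ends.
\end{enumerate}
A component that closes up into a torus bundle under these identifications is discarded. A model is \emph{terminal} if no move applies.

Let $E$ be a cusped hyperbolic manifold with systole at least $\epsilon$, and let $M$ be a closed filling of $E$. This is a model, and we call its solid tori \emph{original}. An original solid torus \emph{survives} as long as it is not absorbed by a move. If $U$ is a union of surviving solid tori and $Y$ is a component of a later model, then
\begin{equation}\label{eq:summand}
Y\setminus U\text{ is a connected summand of }M\setminus U,
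\end{equation}
because we only cut along spheres that miss $U$.

The \emph{reference slope} of a side of a torus is its marking, with one exception: for an original solid torus it is the marking of the corresponding cusp of $E$. The \emph{error} of a torus is the Farey distance between its two reference slopes. Initially all errors are $0$.

\begin{thm}\label{thm:models}
Let $V=\Vol(E)$ and $\beta=1+b_1(M)$. Every sequence of moves is finite. At every stage, each hyperbolic block has volume at most $2V$ and each torus has error at most $C\beta V$. An original solid torus survives to the end unless its meridian is within $C\beta V$ of its reference slope.
\end{thm}

\begin{proof}
Let $\Phi$ be the sum of $\Phi(Z)$ over the hyperbolic blocks. Moves (1) and (2) lower $\Phi$ by at least $1/C$, so there are at most $CV$ of them. Moves (3) and (4) preserve $\Phi$ and lower the number of pants blocks. This gives finiteness and the volume bound.

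A hyperbolic block created by move (2) has systole at least $e^{-CV}$, and move (1) at worst halves the systole. So all hyperbolic blocks have systole at least $e^{-CV}$.

A \emph{trail} is a walk in the dual graph of a model that crosses no torus twice. We bound the total error along any trail. The dual graph has first Betti number at most $b_1(M)$, so a trail crosses at most $2\beta$ boundary components of a given block. A trail in the model produced by a move has a \emph{predecessor} in the previous model. To get it, replace each block by the block it came from, delete the tori created by the move, and replace a torus formed by identification with the tori that were identified.

Under moves (3) and (4), the error of a trail is at most that of its predecessor. Consider move (1) or (2), applied to a block $Z$. Call a torus \emph{final} if it bounds a new solid torus, or a copy of $\KK$ cut out of a larger Seifert piece. Tori between the other pants blocks of one Seifert piece have error $0$. So by Theorem~\ref{thm:drill}(2), Proposition~\ref{prop:jump}(1) and~\eqref{eq:drop}, the tori that are not final raise the error by at most $C\beta$ times the drop in $\Phi$. Over all moves this totals at most $C\beta V$.

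A final torus raises the error by at most $CV$, by Theorem~\ref{thm:drill}(3) and Proposition~\ref{prop:jump}(2). It can occur only among the last two steps at an end of the trail. That end then lies in a non-hyperbolic block, while the corresponding end of the predecessor lies in $Z$. Hyperbolic blocks come only from hyperbolic blocks, so this happens in at most one move for each end. The bound on errors follows.

When a solid torus is absorbed, its meridian is at bounded distance from the marking on the other side. This gives the last statement.
\end{proof}

Let $Y$ be a component of a terminal model that is not a union of two solid tori. Attach each solid torus to its neighbor. Hyperbolic blocks stay hyperbolic, by Theorem~\ref{thm:2pi}. Pants blocks become Seifert manifolds with an exceptional fiber in each solid torus. The remaining tori are therefore incompressible, and they include the JSJ tori. Moreover $Y$ is irreducible, and is neither $S^3$ nor a lens space. The \emph{length} of a solid torus in $Y$ is the Farey distance from its meridian to the marking outside it.

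\begin{lem}\label{lem:compare}
For every $V_0$ there is $A_0\ge6$ with the following property. Let $Y,Y'$ be homeomorphic components of terminal models, as above, whose hyperbolic blocks have volume at most $V_0$. Then some homeomorphism between $Y$ and $Y'$ carries each solid torus of length greater than $A_0$, in either, to a solid torus of the other, and matches their outer markings to within distance $A_0$.
\end{lem}

\begin{proof}
The JSJ decomposition is unique, so we may work piece by piece.

In a Seifert piece, a solid torus of length greater than $6$ surrounds an exceptional fiber of order greater than $6$. So the piece has a hyperbolic base, or is a single filled pants block over $S^2(2,2,q)$. Its fibration (over $S^2$, in the second case) is unique up to isomorphism, and up to isotopy if it has boundary; see~\cite[Chapter~VI]{jaco}. In both models the exceptional fibers of order greater than $2$ are cores of solid tori whose outer marking is the regular fiber. These therefore correspond.

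On a hyperbolic piece we use an isometry. By J\o rgensen--Thurston~\cite{thurston}, only finitely many manifolds have volume at most $V_0$ and systole at least $\epsilon$. If no $A_0$ works, there is thus a sequence of counterexamples that are fillings of fixed blocks $H$ and $H'$. We may assume that each filling slope is constant or leaves every finite set. Filling only the constant slopes gives hyperbolic manifolds $\hat H,\hat H'$, by Theorem~\ref{thm:2pi}.

By Thurston's Dehn surgery theorem~\cite{thurston}, the cores of the varying slopes are eventually exactly the simple closed geodesics shorter than some fixed number. The isometries match these cores, and so restrict to homeomorphisms $\hat H\to\hat H'$. These lie in finitely many homotopy classes, so they move markings a uniformly bounded distance. The solid tori with constant slopes have constant length. This is a contradiction.
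\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $M=X(\alpha)$, let $f:M\stackrel{p}{\to}(S^3,L)$ be a cover, and put $k=2p^2$. In this section $A$ denotes constants depending only on $X$ and the bases. We have $n\le b_1(X)$ and $b_1(M)\le b_1(X)$. So it suffices to show that
$$d_k(1/0,\alpha_1)\le A+C\beta\,p\Vol(S^3\setminus L),\qquad\beta=1+b_1(M).$$

\smallskip\noindent{\bf Two terminal models.} Apply move (1) to $S^3\setminus L$ as often as possible. Since $\Phi$ decreases, we reach a link exterior with systole at least $\epsilon$ and volume at most $2\Vol(S^3\setminus L)$. Its preimage $E\subset M$ has systole at least $\epsilon$ and volume $V\le2p\Vol(S^3\setminus L)$. Let $\mathcal M$ be a terminal model obtained from $E$, and let $e=C\beta V$ be the bound of Theorem~\ref{thm:models}.

By Myers~\cite{myers}, $X$ contains a knot with hyperbolic exterior. Drilling further, we find a fixed link exterior $E'\subset X$ with systole at least $\epsilon$. Then $M$ is a filling of $E'$. The original solid tori are $U_1,\dots,U_n$, attached to $\partial X$, and some others that do not depend on $\alpha$. Let $\mathcal M'$ be a terminal model obtained from $E'$. Its errors are at most $A$. So there is $A_1$, depending only on $X$, such that any solid torus of $\mathcal M'$ that has length greater than $A_1$ and is not adjacent to another solid torus is one of the $U_i$.

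The hyperbolic pieces of $M$ are fillings of blocks of $\mathcal M'$, so their volumes are at most $A$. By Theorem~\ref{thm:2pi} the same holds for the hyperbolic blocks of $\mathcal M$. Lemma~\ref{lem:compare} therefore applies, with $A_0$ depending only on $X$.

\smallskip\noindent{\bf Heavy solid tori.} Put $\Theta=e+A_1+2A_0$. The \emph{siblings} of an original solid torus $U$ of $E$ are the components of $f^{-1}(f(U))$, including $U$. Call $U$ \emph{heavy} if, for each sibling, the meridian is at Farey distance greater than $\Theta$ from the reference slope.

The meridians of all siblings correspond to the meridian of $f(U)$, and their reference slopes are shortest slopes on covers of one flat torus. So by Subsection~\ref{subsec:slopes}, a Farey path on one sibling gives a $d_k$-path on $U$. Hence
\begin{equation}\label{eq:light}
d_k(\text{reference slope of $U$},\ \text{meridian of $U$})\le\Theta+1\quad\text{if $U$ is not heavy.}
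\end{equation}
If $U$ is heavy, all its siblings survive. Linking number with the core of $f(U)$ then defines a homomorphism
$$\operatorname{lk}:H_1\big(M\setminus f^{-1}(f(U))\big)\to\mathbb Z.$$
On each sibling it kills exactly one slope, the one corresponding to the longitude of $f(U)$. This slope meets the meridian at most $p$ times.

\smallskip
We may assume that $d(1/0,\alpha_1)$ exceeds any given constant $A$. Then $U_1$ survives, in a component $Y'$ of $\mathcal M'$. Let $\lambda$ be the slope on $T_1$ given by (H). By~\eqref{eq:summand}, $\lambda$ is rationally null-homologous in the complement in $Y'$ of the $U_i$ that it contains.

\smallskip\noindent{\bf Case 1: $Y'$ is not a union of two solid tori.} The marking outside $U_1$ is within $A$ of $1/0$, so we may assume that $U_1$ has length greater than $A_0$. Then $Y'$ is a prime summand of $M$ that is not covered by a torus bundle. It is therefore homeomorphic to a component $Y$ of $\mathcal M$. Identify the two by Lemma~\ref{lem:compare}. Then $U_1$ becomes a solid torus $U$ of $Y$, whose reference slope is within $e+A$ of $1/0$.

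If $U$ is not original, its reference slope is $\alpha_1$ and we are done. If $U$ is original but not heavy, we are done by~\eqref{eq:light}. Suppose that $U$ is heavy. Each sibling in $Y$ has length greater than $A_1+2A_0$, so it is one of the $U_i$. Hence $\lambda$ is rationally null-homologous in the complement of the siblings in $Y$. By~\eqref{eq:summand}, $\operatorname{lk}(\lambda)=0$. Thus $\Delta(\lambda,\alpha_1)\le p$, and $d_k(1/0,\alpha_1)\le A$.

\smallskip\noindent{\bf Case 2: $Y'$ is a union of two solid tori.} No slope is null-homologous in $T^2\times I$. So the second solid torus is not one of the $U_i$, and its meridian is $\lambda$. We may assume that $\Delta(\lambda,\alpha_1)\ge2$. Then $Y'$ is a lens space summand of $M$, and it appears in $\mathcal M$ as a union of solid tori $W_1,W_2$, with meridians $m_1,m_2$. By the classification of lens spaces, $d_k(\lambda,\alpha_1)=d_k(m_1,m_2)$.

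If neither $W_i$ is a heavy original solid torus, \eqref{eq:light} gives $d_k(m_1,m_2)\le e+2\Theta+2$. Otherwise say $W_1$ is heavy, and let $l$ be the slope on $\partial W_1$ killed by $\operatorname{lk}$. Then $\Delta(l,m_1)\le p$. If $W_2$ is a sibling of $W_1$, then also $\Delta(l,m_2)\le p$. If it is not, then $\operatorname{lk}$ extends over $W_2$, and $l=m_2$. Either way $d_k(m_1,m_2)\le2$. This completes the proof of Theorem~\ref{thm:main}. \qed

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (1) follows from Theorem~\ref{thm:main}, \eqref{eq:dk} and~\eqref{eq:upper}. Hyperbolic links have volume greater than $2$, by~\cite{CM}. So a cover of complexity less than $D$ has $2p<D$, and (2) follows from (1).

For (3), consider a cover of complexity less than $m$, so that $k=2p^2<m^2$. We claim that every $d_k$-path from $1/0$ to $\alpha_1$ has length at least $m$. This is clear if the path visits all the convergents $[a_0;a_1,\dots,a_{j-1}]$, for $1\le j\le m$. If it misses one, change basis so that this convergent becomes $1/0$. The ends of the path become rational numbers differing by at least $a_j\ge m^3$, and each step changes the value by at most $k$. This proves the claim, and Theorem~\ref{thm:main} gives (3).
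\end{proof}

\section{Proof of Theorem~\ref{thm:converse}}\label{sec:converse}

We adapt Alexander's construction~\cite{alex}. Since (H) fails, we may assume that $H_1(T_1;\mathbb Q)$ injects into $H_1(X;\mathbb Q)$. Then some map $g:X\to T^2$ has nonzero degree on $T_1$. On each boundary torus where the degree is zero, $g$ kills a slope. Fill along these slopes to get a manifold $X_1$, and extend $g$ over it. The degrees on the tori of $\partial X_1$ are nonzero, and we homotope $g$ to a covering on each of them.

Send the tori of positive degree to $T^2\times\{1\}$ and the others to $T^2\times\{0\}$. This lifts $g$ to a map $X_1\to T^2\times I$ that is an orientation preserving covering near the boundary and takes the interior to the interior. After a perturbation and subdivision, it is simplicial and embeds every tetrahedron.

Whenever this map reverses the orientation of a tetrahedron, remove the tetrahedron and glue in the complement of its image in $T^2\times I$, mapped by inclusion. We get a map $W\to T^2\times I$, where $W$ is the connected sum of $X_1$ and some copies of $T^2\times I$. It is a local homeomorphism away from the 1-skeleton, and so is a cover branched along a graph in the interior.

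A local modification replaces the graph by a link $L_0$, as in~\cite{feighn,BE}. Along the edges, perturb the cover so that its branching is simple. Near each vertex, use the fact that a simple branched cover $S^2\to S^2$ extends to a cover of balls branched along arcs. By Myers~\cite{myers}, we may add a component so that $(T^2\times I)\setminus L_0$ is hyperbolic.

Now take any slopes $a,b$ of $T^2$ with $\Delta(a,b)=1$. Fill the two ends of $T^2\times I$ along them to get $S^3$, and fill $W$ along the corresponding slopes. Each extra summand of $W$ becomes $S^3$, so $W$ becomes a filling $X(\alpha)$. The cover extends to $X(\alpha)\to S^3$, branched along $L_0$ and the two cores. Its degree and the complement of its branch set do not depend on $a$ and $b$, so neither does its complexity. The slope $\alpha_1$ corresponds to $a$ or $b$ under a fixed covering of tori, and so it can be any slope of $T_1$. \qed

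\end{document}
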